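\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FN}{F_N}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvbar}{\overline{\mathrm{cv}}_N}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inv}{^{-1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\def\epsilon{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{$\R$-trees and currents for free groups:\\
Counting metrics against dual currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

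\maketitle

\section{Introduction}

Let $\mathfrak L$ be a minimal filling geodesic lamination on an
orientable hyperbolic surface. A transverse measure on $\mathfrak L$ can
be read in two ways: it is a metric on the dual $\R$-tree, and it is a
geodesic current. The dual tree therefore has exactly as many ergodic
metrics as $\mathfrak L$ has ergodic currents. This common number is at
most half the dimension of Teichm\"uller space, because the transverse
measures form an isotropic cone for Thurston's symplectic form
\cite{pap}. The bound is attained \cite{gab}.

\smallskip

For a free group $\FN$ of rank $N\geq 3$ the two readings come apart.
Coulbois, Hilion and Lustig \cite{chl3} used the currents carried by the
dual lamination $L(T)$ of a tree $T$ to define ``dual distances'' on $T$.
They showed that on the limit tree of an iwip automorphism this distance
is zero or infinite, as soon as the automorphism and its inverse have
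different stretching factors. So a dual current need not give a metric.
Their trees still have exactly one metric and one dual current up to
scale, and it remained possible that the two numbers always agree.

\smallskip

The trees which correspond to minimal filling laminations are the
\emph{arational} ones. For such a tree $T$, let $p(T)$ be the number of
projective classes of ergodic invariant length measures on $T$, and let
$q(T)$ be the number of projective classes of ergodic currents dual to
$T$. The tree is \emph{uniquely ergometric} if $p(T)=1$, and
\emph{dually uniquely ergodic} if $q(T)=1$. An arational action is either
free or dual to a lamination on a surface with one boundary component
\cite{rey}. In the second case the boundary curve is one extra current,
and $q(T)=p(T)+1$. We study the first case.

\smallskip

Each of the two numbers has been bounded separately. Guirardel
\cite{gui} proved $p(T)\leq 3N-4$, and Coulbois and Hilion \cite{ch}
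proved $q(T)\leq 3N-5$. Bestvina, Field and Kwak \cite{bfk} showed that
the largest value of each is close to $2N$; for $q$ and $N\geq5$ it lies
between $2N-6$ and $2N-1$. A criterion for unique ergodicity of both
kinds is given in \cite{npr}, and a tree with $p(T)=q(T)=2$ is built in
\cite{bgt}. As far as we know, no relation between the two numbers has
been established. Bestvina, Gupta and Tao \cite{bgt} state as an open
problem whether the two kinds of unique ergodicity coincide, and
\cite{bfk} asks whether $p(T)=q(T)$ for all non-geometric arational
trees.

\smallskip

We show that both questions have a negative answer, and that the two
numbers obey a relation of a different kind. They compete for the $3N-3$
dimensions of unprojectivized Outer space $\cvn$.

\begin{thm}
\label{thm:sum}
Every free arational tree $T\in\partial\cvn$ satisfies
\[
p(T)+q(T)\leq 3N-3 .
\]
\end{thm}

For a surface of genus $g$ with one boundary component one has $N=2g$,
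and the same inequality reads $p\leq 3g-2$. This is the symplectic bound
recalled above. Theorem~\ref{thm:sum} is thus the form in which that
bound survives when metrics and currents are no longer the same objects.

\begin{thm}
\label{thm:real}
Let $N\geq3$ and $p,q\geq1$. There is a free arational tree
$T\in\partial\cvn$ with $p(T)=p$ and $q(T)=q$ in each of the following
cases:
\begin{enumerate}
\item $p+q\leq 2N-1$;
\item $p+q=2N$, with $p,q\geq2$ and $p\neq q$;
\item $p+q=3N-3$, with $N\leq p\leq 2N-3$ and $\gcd(p,N-1)=1$.
\end{enumerate}
\end{thm}

By (1), a uniquely ergometric tree can have any number of ergodic dual
currents from $1$ to $2N-2$, and a dually uniquely ergodic tree can have
any number of ergodic metrics in the same range. The examples of the
latter kind with $p>1$ are not geometric (Remark~\ref{rem:nongeom}). By
(3) with $p=N$, Theorem~\ref{thm:sum} is sharp in every rank. We do not
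decide all the pairs with $2N\leq p+q\leq 3N-3$; see
Conjecture~\ref{conj}.

\smallskip

No symplectic form is available to prove Theorem~\ref{thm:sum}. Its place
is taken by the following inequality for the intersection form of
Kapovich and Lustig, which holds for arbitrary trees and currents.

\begin{thm}
\label{thm:ineq}
Let $X_1,\ldots,X_m\in\cvbar$, let $\mu_1,\ldots,\mu_m$ be currents, and
put $\omega=\mu_1+\cdots+\mu_m$. If $\pair{X_l}{\omega}>0$ for all $l$,
then
\[
\sum_{l=1}^m\frac{\pair{X_l}{\mu_l}}{\pair{X_l}{\omega}}\leq 3N-3 .
\]
\end{thm}

The proof counts polynomials in the trace functions on the
$\SL$-character variety of $\FN$, which has dimension $3N-3$. The passage
between trees and valuations on this variety goes back to Morgan and
Shalen \cite{ms}, and valuations attached to marked graphs were studied by
Manon \cite{man}. The counting step is an elementary relative of Siu's
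inequality for nef divisors \cite[Theorem~2.2.15]{laz}.

\smallskip

The trees of Theorem~\ref{thm:real} are limits of products of high powers
of Dehn twists, following the pattern of \cite{gab,llr,blmr} for surfaces
and of \cite{bgt} for free groups. On a surface, crossing is a symmetric
relation between curves. In $\FN$ it is not, and this lets us prescribe
$p$ and $q$ separately.

\medskip

Taken together, the results say that neither number determines the other,
not even whether it equals $1$. What remains of the duality between
metrics and currents is a sharp bound on their sum.

\section{Trees and currents}
\label{sec:prelim}

We denote by $\cvbar$ the space of non-trivial minimal very small actions
of $\FN$ on $\R$-trees. A tree $X$ is identified with its translation
length function $\ell_X$. Automorphisms act on trees on the right, by
$\ell_{X\psi}=\ell_X\circ\psi$, and on currents on the left.

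Once a basis is fixed, a current $\mu$ is given by its values $\mu(u)$ on
reduced words \cite[\S2]{chl3}. For the current $\mu_g$ of a conjugacy
class, $\mu_g(u)$ is the number of occurrences of $u^{\pm1}$ in the cyclic
word $g$. We write $|\mu|$ for the sum of $\mu(a)$ over the basis.

\begin{rem}
\label{rem:facts}
We will use the following known facts.

\smallskip\noindent
(1) There is a continuous pairing $\pair X\mu\geq0$, homogeneous in $X$ and
linear in $\mu$, with $\pair X{\mu_g}=\ell_X(g)$ and
$\pair{X\psi}\mu=\pair X{\psi\mu}$ \cite{kl1}. It vanishes exactly when
the support of $\mu$ lies in $L(X)$ \cite{kl2}, and we then call $X$ and
$\mu$ \emph{dual}. The space $\cvn$ is dense in $\cvbar$, and the
multiples of the $\mu_g$ are dense among currents \cite{mart}. Both
projectivized spaces are compact.

\smallskip\noindent
(2) A tree $T\in\partial\cvn$ is \emph{arational} if every proper free
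factor acts freely and discretely. Equivalently, no proper free factor
contains non-trivial elements of arbitrarily small translation length.
Arational trees have dense orbits \cite{rey}.

\smallskip\noindent
(3) If $T$ is free and arational, all non-zero currents dual to $T$ have
the same support $\Lambda$. This lamination is minimal, and none of its
leaves is carried by a proper free factor. Any $X\in\cvbar$ dual to one of
these currents has $L(X)=L(T)$ \cite[Proposition~4.2,
Corollary~4.3]{br}.

\smallskip\noindent
(4) For arational $T$, put $\Sigma(T)=\{X\in\cvbar\mid L(X)=L(T)\}$. These
are the trees which admit an equivariant bijection with $T$ that preserves
betweenness \cite{chlnue}. Thus $\Sigma(T)$ is the cone of non-zero
invariant length measures on $T$; see \cite{gui} and \cite[\S2]{bgt}. This
cone, and the cone of dual currents, are spanned by their ergodic rays,
which are mutually singular. Hence $p(T)$ and $q(T)$ are the dimensions of
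the two cones.

\smallskip\noindent
(5) Given a basis, put $\|X\|=\sum_{|g|\leq2}\ell_X(g)>0$. There is a
constant $C$ such that every $X\in\cvbar$ has a point $x$ which each basis
element moves by at most $C\|X\|$. By bounded backtracking \cite{gjll},
after enlarging $C$, a cyclically reduced word $g$ that is cut into
$d\geq1$ pieces $u_1,\ldots,u_d$ satisfies
\begin{equation}
\label{eq:cut}
\Big|\,\ell_X(g)-\sum_i d_X(x,u_ix)\Big|\leq Cd\,\|X\| .
\end{equation}
\end{rem}

\section{Trace functions}
\label{sec:trace}

Let $\mathcal R$ be the ring of regular functions on
$\mathrm{Hom}(\FN,\SL)\cong\SL^N$. For $g\in\FN$, let $\tr_g\in\mathcal R$
be the function $\rho\mapsto\tr\,\rho(g)$. It is essential below that the
degrees in the next lemma are never negative.

\begin{lem}
\label{lem:deg}
For every $X\in\cvn$ there is a function
$\deg_X:\mathcal R\ssm\{0\}\to[0,\infty)$, zero on constants, such that
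\[
\deg_X(ff')=\deg_Xf+\deg_Xf',\qquad
\deg_X(f+f')\leq\max(\deg_Xf,\deg_Xf'),
\]
and $\deg_X\tr_g=\ell_X(g)$ for all $g\in\FN$.
\end{lem}

\begin{proof}
Orient the edges $e$ of the graph $X/\FN$, and let $L_e$ be their lengths.
Given matrices $u_e,v_e\in\SL$ and $s\in\R$, assign to $e$ the matrix
\[
u_e\begin{pmatrix}\exp(sL_e)&0\\0&\exp(-sL_e)\end{pmatrix}v_e ,
\]
and assign the inverse matrix to the reversed edge. Multiplying along
loops at a base vertex defines a representation $\rho_{u,v,s}$. For
$f\in\mathcal R$ we have a finite expansion
\[
f(\rho_{u,v,s})=\sum_{r\in\R}f_r(u,v)\exp(rs).
\]
Every representation occurs for $s=0$. So if $f\neq0$, some $f_r$ is not
zero, and we let $\deg_Xf$ be the largest such $r$. The $f_r$ are regular
functions on an irreducible variety, which gives the formula for products.
The inequality for sums is clear.

Let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
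Replacing each $(u_e,v_e)$ by $(u_ew,w\inv v_e)$ has the same effect as
replacing $s$ by $-s$. Hence $f_r\neq0$ if and only if $f_{-r}\neq0$, and
$\deg_Xf\geq0$.

Now represent $g\neq1$ by a reduced loop. Clearly
$\deg_X\tr_g\leq\ell_X(g)$. To each end $h$ of an edge $e$ attach a vector
$\xi_h\in\C^2$: the first column of $u_e$ at the initial end, and the
second column of $v_e\inv$ at the terminal end. If $e$ is crossed from the
end $h$ to the end $h'$, the coefficient of $\exp(sL_e)$ in its matrix is
the map $z\mapsto\pm\det(\xi_{h'},z)\,\xi_h$. So the coefficient of
$\exp(s\ell_X(g))$ in the trace is $\pm\prod\det(\xi_h,\xi_{h'})$, with
one factor for each turn $\{h,h'\}$ taken by the loop. The $\xi_h$ are
arbitrary non-zero vectors, and $h\neq h'$ at each turn since the loop is
reduced. Thus the product is not identically zero.
\end{proof}

\begin{lem}
\label{lem:count}
Let $E\subset\mathcal R$ be a finite dimensional subspace on which
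$\deg_X\leq K$, and let $t\in\mathcal R$ have degree $\lambda>0$. Then
\[
\dim(E+tE)\geq\Big(1+\frac{\lambda}{K+\lambda}\Big)\dim E .
\]
\end{lem}

\begin{proof}
Let $W_j$ be the space of those $f$ for which $f,tf,\ldots,t^jf$ all lie
in $E$. Since degrees are non-negative, $W_j=0$ for $j>K/\lambda$. The map
$f\mapsto t^{j+1}f$ sends $W_j$ to $(E+tE)/E$ with kernel $W_{j+1}$.
Therefore
\[
\dim E=\sum_{0\leq j\leq K/\lambda}\dim W_j/W_{j+1}
\leq\Big(\frac K\lambda+1\Big)\dim\,(E+tE)/E .
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By density and continuity we may assume that $X_l\in\cvn$, and that
$\mu_l$ is a positive rational multiple of the current of a non-trivial
element $g_l$. After scaling $\omega$ and passing to powers of the $g_l$,
we may assume $\mu_l=\mu_{g_l}$. Put
\[
t_l=\tr_{g_l},\qquad M_l=\sum_j\ell_{X_l}(g_j),\qquad
s_l=\ell_{X_l}(g_l)/M_l .
\]

For $a\in\Z_{\geq0}^m$, let $E(a)$ be the span of the monomials
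$t_1^{b_1}\cdots t_m^{b_m}$ with $0\leq b_j\leq a_j$. Put
$h(k)=\dim E(k,\ldots,k)$. If all $a_j\leq k+1$, then
$\deg_{X_l}\leq(k+1)M_l$ on $E(a)$. Raising $a_l$ by one replaces $E(a)$
by $E(a)+t_lE(a)$. By Lemma~\ref{lem:count}, this multiplies the dimension
by at least $1+s_l/(k+2)$. Raising the coordinates one after the other, we
get
\[
h(k+1)\geq h(k)\prod_{l=1}^m\Big(1+\frac{s_l}{k+2}\Big).
\]
Hence $h(k)\geq c\,k^{s_1+\cdots+s_m}$ for some $c>0$.

On the other hand, the $t_l$ are constant on conjugacy classes of
representations, and a generic class has dimension $3$ in the irreducible
variety $\SL^N$. So $\C[t_1,\ldots,t_m]$ has transcendence degree at most
$3N-3$. By Noether normalization, $h(k)=O(k^{3N-3})$. Thus
$s_1+\cdots+s_m\leq3N-3$.
\end{proof}

\begin{cor}
\label{cor:triang}
If $\pair{X_l}{\mu_l}>0$ for $1\leq l\leq m$, and $\pair{X_l}{\mu_k}=0$
whenever $k<l$, then $m\leq3N-3$.
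\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ineq} to the currents $\epsilon^l\mu_l$, and let
$\epsilon\to0$.
\end{proof}

\section{The two simplices of an arational tree}
\label{sec:simplices}

In this section $T$ is free and arational. Let $X_1,\ldots,X_p\in\Sigma(T)$
represent its ergodic length measures $\nu_1,\ldots,\nu_p$, and let
$\mu_1,\ldots,\mu_q$ represent its ergodic dual currents. To apply
Theorem~\ref{thm:ineq} we need, for each $X_i$, a current that singles it
out, and for each $\mu_j$, a tree that singles it out.

\begin{lem}
\label{lem:pureloop}
For every $i$ and every $\epsilon>0$ there is $g\neq1$ with
\[
\sum_{k\neq i}\ell_{X_k}(g)\leq\epsilon\sum_k\ell_{X_k}(g).
\]
\end{lem}

\begin{proof}
Give $T$ the metric $\nu=\sum\nu_k$, and put $\nu'=\nu-\nu_i$. Write
$\ell$ and $\ell'$ for translation lengths with respect to $\nu$ and
$\nu'$. Let $0<\eta\leq1/8$. By the Lebesgue differentiation theorem there
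is an arc $I=[P,Q]$ with $\nu'(I)<\eta\,\nu(I)$. Rescale so that
$\nu(I)=1$. Since orbits are dense, there are $g,h\neq1$ with $d(P,gP)<\eta$
and $d(Q,hQ)<\eta$. They are hyperbolic, of translation length less than
$\eta$, and their axes pass within $\eta$ of $P$ and $Q$ respectively.

Suppose the axis of $g$ meets $I$ in an arc of length at least $1/4$. This
arc contains consecutive fundamental domains of total length at least
$1/8$. Hence $\ell'(g)\leq8\eta\,\ell(g)$. The same applies to $h$.

Otherwise the two axes are disjoint, and the bridge $J$ between them has
$\nu(J)\geq1/4$ and $\nu'(J)\leq3\eta$. For either measure, the length of
$gh$ is the sum of the lengths of $g$ and $h$ and twice the measure of
$J$. So $\ell(gh)\geq1/2$ and $\ell'(gh)\leq8\eta$. It suffices to take
$16\eta\leq\epsilon$.
\end{proof}

The next proof is a version of the unfolding arguments of \cite{ch,npr}.

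\begin{lem}
\label{lem:puretree}
For every $j$ and every $\epsilon>0$ there is $Y\in\cvbar$ with
\[
\sum_{k\neq j}\pair Y{\mu_k}<\epsilon\,\pair Y{\mu_j}.
\]
\end{lem}

\begin{proof}
Fix a basis, and let $\Lambda$ be the common support of the $\mu_k$. Since
$T$ has dense orbits, there are primitive elements whose translation
lengths tend to $0$ \cite[Proposition~2.2]{ll}. Every projective
accumulation point of their currents is dual to $T$, and so has support
$\Lambda$. Hence every word of $\Lambda$ can be read along arbitrarily long
primitive cyclic words.

By a \emph{labelled graph} we mean a finite graph without vertices of
valence one, whose edges are labelled by basis elements so that the
induced map to the rose is a homotopy equivalence. Fix $n\geq N$. Given a
word $u$ of $\Lambda$, choose a primitive cyclic word $g$, longer than $n$,
along which $u$ is read, and complete $g$ to a basis. Fold the
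corresponding wedge of circles onto the rose by Stallings folds, erasing
vertices of valence one as they appear. The loop $g$ stays immersed, and
each step removes at most two edges. So $u$ can be read in a labelled graph
with $n$ or $n+1$ edges. There are finitely many such graphs, and $\Lambda$
is minimal. Therefore one of them, $G_n$, reads every word of $\Lambda$,
and hence every leaf.

Erasing the vertices of valence two divides $G_n$ into at most $3N-3$
\emph{arcs}. For an arc $e$, let $Y_e\in\cvbar$ be obtained by giving $e$
length $1$ and collapsing the other arcs. Put $\mu(e)=\pair{Y_e}\mu$. Let
$\mu$ be carried by $\Lambda$. Its leaves map from $G_n$ to the rose
without cancellation. So if $|e|$ is the number of edges in $e$, and
$|e|_u$ is the number of occurrences of $u^{\pm1}$ in the label of $e$,
then
\begin{equation}
\label{eq:arcs}
|\mu|=\sum_e|e|\,\mu(e),\qquad
\Big|\mu(u)-\sum_e|e|_u\,\mu(e)\Big|\leq|u|\sum_e\mu(e).
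\end{equation}

Pass to a subsequence along which some arcs have length tending to
infinity, while the others form a fixed graph $H$ with fixed labels. As
$H$ is a proper subgraph of $G_n$, its components carry proper free
factors. So no leaf of $\Lambda$ is read in $H$, and the words of $\Lambda$
read in $H$ have length at most some constant $B$. A leaf thus crosses at
most $B$ arcs of $H$ between two long arcs. By the first formula of
\eqref{eq:arcs},
\[
\sum_e\mu(e)\leq(B+1)\sum_{e\text{ long}}\mu(e)\longrightarrow0 .
\]

Put $\mu'=\sum_{k\neq j}\mu_k$. If the lemma were false, we would have
$\epsilon\mu_j(e)\leq\mu'(e)$ for all arcs of all the $G_n$. The second
formula of \eqref{eq:arcs} would then give $\epsilon\mu_j(u)\leq\mu'(u)$
for every word $u$. This is impossible, since $\mu_j$ and $\mu'$ are
mutually singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Fix $\epsilon>0$. Let $\eta_i$ be the current of the element given by
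Lemma~\ref{lem:pureloop} for $X_i$, scaled so that
$\sum_k\pair{X_k}{\eta_i}=1$. Let $Y_j$ be the tree given by
Lemma~\ref{lem:puretree} for $\mu_j$. Apply Theorem~\ref{thm:ineq} to the
$p+q$ pairs
\[
(X_1,\eta_1),\ldots,(X_p,\eta_p),\ (Y_1,R\mu_1),\ldots,(Y_q,R\mu_q).
\]
Since $\pair{X_i}{\mu_j}=0$, the term of $X_i$ is at least
$(1-\epsilon)/(1+p\epsilon)$ for every $R>0$. As $R\to\infty$, the term of
$Y_j$ tends to a number which is at least $1/(1+\epsilon)$. Letting
$\epsilon\to0$ gives $p+q\leq3N-3$.
\end{proof}

\section{Dehn twists}
\label{sec:twists}

Fix a basis of $\FN$ and a letter $\gamma$ in it. A \emph{twist} with
\emph{twistor} $\gamma$ is an automorphism $\tau$ of one of the following
two types. Each comes with a set $\mathcal Z$ of letters and a very small
simplicial tree $S$ with edges of length $1$.

\smallskip\noindent
{\bf I.} The basis is divided so that $\FN=A*B$, where $\gamma\in A$, the
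rank of $A$ is at least $2$, and $B\neq1$. The twist fixes $A$ and sends
$b\in B$ to $\gamma\inv b\gamma$. Here $\mathcal Z$ consists of the letters
of $B$ and their inverses, and $S$ is the tree of the amalgam
$A*_{\langle\gamma\rangle}(\langle\gamma\rangle*B)$.

\smallskip\noindent
{\bf II.} We have $\FN=B*\langle t\rangle$, where $t$ is a letter and the
other letters, $\gamma$ among them, generate $B$. The twist fixes $B$ and
sends $t$ to $t\gamma$. Here $\mathcal Z=\{t\}$, and $S$ is the tree of the
HNN extension with vertex group $B*\langle t\gamma t\inv\rangle$ and stable
letter $t$.

\smallskip

A \emph{site} of a cyclic word $g$ is a possibly empty power $\gamma^s$
which stands between letters $a,b\neq\gamma^{\pm1}$, where exactly one of
$a$ and $b\inv$ lies in $\mathcal Z$. The number of sites is $\ell_S(g)$.
The automorphism $\tau^k$ replaces each site $\gamma^s$ by
$\gamma^{s\pm k}$, with a sign depending only on the site, and changes
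nothing else. In particular it preserves $S$, and it fixes every conjugacy
class which is elliptic in $S$.

A \emph{counting functional} is a function $\varphi$ on currents of the
form $\mu\mapsto\mu(u)$ or $\mu\mapsto\pair X\mu$. Its \emph{size}
$\|\varphi\|$ is $|u|$ or $\|X\|$ respectively. We write $\varphi(g)$ for
$\varphi(\mu_g)$. The composition of a counting functional with an
automorphism is a finite sum of counting functionals
\cite[Remark~2.1]{chl3}. The following is a version of the classical
estimate for powers of a twist \cite{cl}.

\begin{lem}
\label{lem:twist}
There is a constant $C$ such that, for all $R\geq1$, all $k\in\Z$, all
counting functionals $\varphi$ and all currents $\mu$ with
$\mu(\gamma^R)=0$,
\[
\big|\varphi(\tau^k\mu)-\varphi(\mu)-|k|\pair S\mu\varphi(\gamma)\big|
\leq CR\,\|\varphi\|\pair S\mu .
\]
In particular, for each $g\in\FN$ there is $C_g$ such that, for all $X$ and
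$k$,
\begin{equation}
\label{eq:twistloop}
\big|\ell_X(\tau^kg)-|k|\,\ell_S(g)\,\ell_X(\gamma)\big|\leq C_g\|X\| .
\end{equation}
\end{lem}

\begin{proof}
Cut the cyclic words $g$ and $\tau^kg$ at both ends of each site. For
trees we use \eqref{eq:cut}; for words we use that at most $|u|$
occurrences of $u^{\pm1}$ run over a given cut. In both cases
\[
\varphi(\tau^kg)-\varphi(g)=\varphi(\gamma)\sum_{\text{sites}}
\big(|s\pm k|-|s|\big)+O\big(\|\varphi\|\,\ell_S(g)\big).
\]
Each summand differs from $|k|$ by at most $2\min(|s|,|k|)$. At most
$\mu_g(\gamma^R)$ sites have $|s|\geq R$, and
$\varphi(\gamma)\leq\|\varphi\|$. So for $\mu=\mu_g$, the left hand side of
the first inequality is at most
\[
C\,\|\varphi\|\,\big(R\pair S\mu+|k|\,\mu(\gamma^R)\big).
\]
By density and continuity this bound holds for all currents. For
\eqref{eq:twistloop}, take $R>|g|$; the case where $g$ is conjugate to a
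power of $\gamma$ is trivial.
\end{proof}

\begin{lem}
\label{lem:powers}
For every $K$ there is $R$ such that $\|X\|\leq K\ell_X(\gamma)$ and
$\pair X\mu=0$ imply $\mu(\gamma^R)=0$.
\end{lem}

\begin{proof}
Cut a cyclic word $g$ at both ends of each maximal block $\gamma^s$ with
$|s|\geq R$. By \eqref{eq:cut}, $\ell_X(g)$ is at least the sum over these
blocks of $|s|\ell_X(\gamma)-2C\|X\|$. For $R\geq4CK$ this gives
$\ell_X(g)\geq\frac12\ell_X(\gamma)\,\mu_g(\gamma^R)$, an inequality which
is also true for powers of $\gamma$. It extends to all currents by
density.
\end{proof}

In the next lemma the hypothesis concerns one metric on a tree, while the
conclusion holds for all of them.

\begin{lem}
\label{lem:affine}
For every $K$ and every $g\in\FN$ there is $\kappa=\kappa(g)\geq0$ with the
following property. Let $Y\in\cvbar$ be a free action with
$\|Y\|\leq K\ell_Y(\gamma)$, and let $X$ admit an equivariant bijection
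with $Y$ that preserves betweenness. Then for all $k\geq\kappa$,
\[
\ell_X(\tau^{-k}g)=\ell_X(\tau^{-\kappa}g)+(k-\kappa)\,\ell_S(g)\,
\ell_X(\gamma),\qquad \ell_X(\tau^{-\kappa}g)\geq\ell_X(g).
\]
\end{lem}

\begin{proof}
Put $d=\ell_S(g)$. If $d=0$, take $\kappa=0$. Otherwise, cutting at the
sites shows that $\tau^{-k}g$ is conjugate to
$u_1\gamma^{\epsilon_1k}\cdots u_d\gamma^{\epsilon_dk}$, where the elements
$u_j\notin\langle\gamma\rangle$ and the signs $\epsilon_j$ do not depend on
$k$. Indices are read modulo $d$.

Let $D$ be the axis of $\gamma$ in $Y$, and let $y$ be the projection to
$D$ of the point $x$ from Remark~\ref{rem:facts}~(5). The lines $D$ and
$u_j^{\pm1}D$ overlap in length less than $\ell_Y(\gamma)$. Indeed,
otherwise the product of $u_j^{\pm1}\gamma u_j^{\mp1}$ with $\gamma$ or
$\gamma\inv$ would be a non-trivial elliptic element. Moreover
$d_Y(y,u_jy)$ is bounded by a multiple of $\|Y\|\leq K\ell_Y(\gamma)$.
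Hence there is an integer $s$, depending only on $g$ and $K$, such that all
the lines $u_j^{\pm1}D$ project into the open segment
$(\gamma^{-s}y,\gamma^sy)$ of $D$.

Put $u_j'=\gamma^{\epsilon_{j-1}s}u_j\gamma^{\epsilon_js}$. The segment
$[y,u'_jy]$ leaves $y$ along $D$ towards $\gamma^{\epsilon_{j-1}}y$, and
the segment $[y,u_j'^{\,-1}y]$ leaves $y$ along $D$ towards
$\gamma^{-\epsilon_j}y$. For $k\geq2s$ the element $\tau^{-k}g$ is
conjugate to $\prod_ju'_j\gamma^{\epsilon_j(k-2s)}$. The translates of the
segments $[y,u'_jy]$ and $[y,\gamma^{\epsilon_j(k-2s)}y]$ that correspond
to this product therefore concatenate without backtracking, also
cyclically. They form a fundamental domain on its axis. This statement
involves only betweenness, so it holds in $X$ as well. Thus
\[
\ell_X(\tau^{-k}g)=\sum_jd_X(y,u'_jy)+(k-2s)\,d\,\ell_X(\gamma).
\]
Finally
$\ell_X(g)\leq\sum d_X(y,u_jy)\leq\sum d_X(y,u'_jy)+2sd\,\ell_X(\gamma)$.
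So $\kappa=4s$ has both properties.
\end{proof}

\section{Limits of twist sequences}
\label{sec:limits}

Fix a twist $\tau$, with twistor $\gamma$ and tree $S$, an automorphism
$\sigma$, and integers $p,q\geq1$. Given an increasing sequence of positive
integers $k_0,k_1,\ldots$, put
\[
\Psi_0=\mathrm{id},\qquad\Psi_{n+1}=\Psi_n\tau^{k_n}\sigma,\qquad
\delta_n=\Psi_n(\gamma).
\]
We consider four conditions.
\begin{enumerate}
\item[(H1)] The element $\sigma^j\gamma$ is elliptic in $S$ for $-p<j<q$,
and hyperbolic for $j=-p$ and for $j=q$.
\item[(H2)] There are trees $Z_1,\ldots,Z_p$, each obtained from the same
marked graph by collapsing all edges but one, such that $\sigma^{-i}\gamma$
is elliptic in $Z_j$ for $1\leq i<j$, and hyperbolic for $i=j$.
\item[(H3)] There is $m\geq p,q$ such that no tree in $\cvbar$ has
$\sigma^{-1}\gamma,\ldots,\sigma^{-m}\gamma$ all elliptic, and no current
$\mu\neq0$ has $\pair S{\sigma^i\mu}=0$ for all $i=1,\ldots,m$.
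\item[(H4)] Whatever the $k_n$ are, no subgroup of rank less than $N$
contains conjugates of non-trivial powers of $\delta_n$ for infinitely many
$n$.
\end{enumerate}
By compactness, (H3) gives
\begin{equation}
\label{eq:fill}
\|X\|=O\Big(\sum_{i=1}^m\ell_X(\sigma^{-i}\gamma)\Big),\qquad
|\mu|=O\Big(\sum_{i=1}^m\pair S{\sigma^i\mu}\Big).
\end{equation}

\begin{prop}
\label{prop:machine}
If {\rm(H1)--(H4)} hold, there is a free arational tree $T$ with $p(T)=p$
and $q(T)=q$.
\end{prop}

\begin{proof}
We impose finitely many lower bounds on each $k_n$. They depend only on
$\tau$, $\sigma$, the data in (H2) and (H3), and $k_0,\ldots,k_{n-1}$, so
they can all be met in advance. The constants in $O(\cdot)$ never depend on
$n$ or on the sequence $(k_n)$. A subscript on $O$ indicates any further
dependence.

\medskip\noindent
{\bf Step 1: The trees.} For $X\in\cvbar$ put $X_n=X\Psi_n$ and
$X_n^+=X_n\tau^{k_n}=X_{n+1}\sigma\inv$. Write
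\[
\ell_n=\ell_{X_n},\qquad x_n=\|X_n\|,\qquad
\alpha_n=\ell_n(\gamma)=\ell_X(\delta_n),\qquad w_n=k_n\alpha_n .
\]
Since $\ell_n(g)=\ell_{X_n^+}(\tau^{-k_n}g)$, the estimate
\eqref{eq:twistloop} gives
\begin{equation}
\label{eq:E1}
\ell_n(g)=w_n\,\ell_S(g)+O_g(x_{n+1}).
\end{equation}
By (H1), $\tau$ fixes the classes $\sigma^{-i}\gamma$ with $0\leq i<p$.
Hence $\alpha_{n-i}=\ell_n(\sigma^{-i}\gamma)$ for $0\leq i\leq p$. Also
$\ell_S(\sigma^{-p}\gamma)\geq1$. So for a constant $C\geq1$,
\begin{equation}
\label{eq:E2}
x_n\leq C(w_n+x_{n+1}),\qquad
\alpha_{n-i}\leq Cx_n\ \ (0\leq i\leq p),\qquad
\alpha_{n-p}\geq w_n-Cx_{n+1}.
\end{equation}
Fix a constant $K\geq2(p+1)C^p$ with
$K\geq C^p\|Z_j\|/\ell_{Z_j}(\sigma^{-j}\gamma)$ for all $j$. Require
$k_0\geq2CK$ and $k_n\geq CKk_{n-1}$. We say that $X$ is
\emph{concentrated at $n$} if $x_{n+1}\leq K\alpha_n$.

Suppose that $X$ is concentrated at some $n\geq p$. By \eqref{eq:E2},
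\begin{equation}
\label{eq:E3}
\alpha_{n-p}\geq w_n/2,\qquad\alpha_j\leq Cx_{n+1}\leq CK\alpha_n
\quad(n-p<j\leq n).
\end{equation}
Thus $w_j\leq w_n$ for these $j$, and $x_{n+1}\leq w_n$. Iterating the
first inequality of \eqref{eq:E2}, we obtain
\begin{equation}
\label{eq:E4}
x_j\leq(p+1)C^pw_n\leq K\alpha_{n-p}\qquad(n-p<j\leq n).
\end{equation}
In particular $X$ is concentrated at $n-p$.

Let $M$ be a large multiple of $p$, and consider $X=Z_j\Psi_M\inv$. By (H2)
we have $\alpha_{M-i}=0$ for $1\leq i<j$, so that
$x_{M-j+1}\leq C^p\|Z_j\|$. Hence $X$ is concentrated at $M-j$, and
therefore at all smaller $n\equiv-j\pmod p$. Normalize these $p$ trees to
norm $1$, and let $M\to\infty$ along a subsequence. We obtain trees
$T^0,\ldots,T^{p-1}$ such that $T^r$ is concentrated at every
$n\equiv r\pmod p$. All positive combinations of the $Z_j$ lie in
$\cvbar$, so
\[
T=T^0+\cdots+T^{p-1}
\]
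lies in $\cvbar$ as well. By \eqref{eq:E3} and \eqref{eq:E4}, we have
$x_n\to0$ for each $T^r$. Hence $\ell_T(\delta_n)\to0$.

Consider the matrix with entries $\alpha_j(T^r)/\alpha_r(T^r)$, for
$0\leq r,j<p$. Its diagonal entries are $1$. For $j<r$ the entries are at
most $CK$, by \eqref{eq:E2}. For $j>r$ they are at most $2CK/k_0$, by
\eqref{eq:E3} with $n=r+p$. If $k_0$ is large, the matrix is invertible. So
the length functions of the $T^r$ are linearly independent.

\medskip\noindent
{\bf Step 2: The dual currents.} By (H1), the class $\delta_{n+q}$ equals
$\Psi_n(\tau^{k_n}\sigma^q\gamma)$, and $\delta_r=\sigma^r\gamma$ for
$0\leq r<q$. The currents of these first $q$ classes are linearly
independent, because their pairings with the trees $S\sigma^{q-r}$ form a
triangular matrix with non-zero diagonal. By Lemma~\ref{lem:twist}, for
fixed $\Psi_n$, the projective current of $\delta_{n+q}$ tends to that of
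$\delta_n$ as $k_n\to\infty$. We choose $k_n$ so that their distance, in a
fixed metric, is at most $2^{-n}\eta$. Then the projective currents of the
$\delta_n$ converge along each residue class modulo $q$. For $\eta$ small,
the $q$ limits are linearly independent. They are dual to $T$, since
$\ell_T(\delta_n)\to0$.

Now let $\mu$ be any current dual to $T$. Put
\[
\mu_n=\Psi_n\inv\mu,\qquad b_n=\pair S{\mu_n},\qquad v_n=k_nb_n ,
\]
so that $\mu_n=\tau^{k_n}\sigma\mu_{n+1}$. The current $\sigma\mu_{n+1}$ is
dual to $(T^r)^+_n$, where $r\equiv n\pmod p$. As $T^r$ is concentrated at
$n$, the norm of this tree is at most $K'$ times the length of $\gamma$,
for a constant $K'$. By Lemmas~\ref{lem:powers} and \ref{lem:twist}, every
counting functional satisfies
\begin{equation}
\label{eq:F1}
\varphi(\mu_n)=\varphi(\sigma\mu_{n+1})+v_n\varphi(\gamma)
+O(\|\varphi\|\,b_n).
\end{equation}
Put $\beta=b_n+\cdots+b_{n+m-1}$. Iterating \eqref{eq:F1} gives, for
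$0\leq j<m$,
\begin{equation}
\label{eq:F2}
\varphi(\mu_{n+j})=\varphi(\sigma^{m-j}\mu_{n+m})
+\sum_{i=j}^{m-1}v_{n+i}\,\varphi(\sigma^{i-j}\gamma)+O_\varphi(\beta).
\end{equation}

Take first $\varphi=\pair S\cdot$. The left hand side is then at most
$\beta$, so each of the non-negative terms on the right is $O(\beta)$. By
\eqref{eq:fill}, and by (H1) with $j=i-q$, it follows that
\begin{equation}
\label{eq:F3}
|\mu_{n+m}|=O(\beta),\qquad v_{n+i}=O(\beta)\quad(q\leq i<m).
\end{equation}
Take next $\varphi=|\cdot|$ and $j=0$. This gives
$|\mu_n|\geq k_n\beta-O(\beta)$, so $\beta=O(|\mu_n|/k_n)$ if $k_0$ is
large. Therefore
\[
\varphi(\mu_n)=\sum_{i=0}^{q-1}v_{n+i}\,\varphi(\sigma^i\gamma)
+O_\varphi(|\mu_n|/k_n).
\]

For a word $u$, the number $\mu(u)$ is a sum of counting functionals of
$\mu_n$ which depend only on $u$ and $\Psi_n$. Also $|\mu_n|/|\mu|$ is
bounded in terms of $\Psi_n$. We can thus choose $k_n$ so that, for all
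words with $|u|\leq n$, the value $\mu(u)$ is within $|\mu|/n$ of a linear
combination of $v_n,\ldots,v_{n+q-1}$ whose coefficients do not depend on
$\mu$. So any matrix $(\mu^a(u_b))$, formed from finitely many dual
currents $\mu^a$ and words $u_b$, is a limit of matrices of rank at most
$q$. The cone of currents dual to $T$ has dimension exactly $q$.

\medskip\noindent
{\bf Step 3: The tree $T$ is free and arational.} List the non-trivial
subgroups of rank less than $N$ as $H_0,H_1,\ldots$. Let $s_n$ be the
largest number of vertices in the Stallings core graphs of
$\Psi_n\inv H_i$, for $i\leq n$. By \eqref{eq:F1}, we can choose $k_n$ so
large that, for every dual current $\mu$,
\[
b_n>0\quad\Longrightarrow\quad\mu_n(\gamma^{s_n})>0 .
\]

Suppose that $H=H_i$ contains non-trivial elements whose translation
lengths in $T$ tend to $0$ or are equal to $0$. Their normalized currents
accumulate on a current $\mu\neq0$ dual to $T$. Every word in the support
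of $\mu_n$ can be read in the core graph of $\Psi_n\inv H$. By
\eqref{eq:F3}, there are infinitely many $n\geq i$ with $b_n>0$. For these
$n$, the word $\gamma^{s_n}$ is read in the core graph, and the path which
reads it repeats a vertex. So $H$ contains a conjugate of a non-trivial
power of $\delta_n$. This contradicts (H4).

Hence the action on $T$ is free, and proper free factors act discretely.
Since $T$ has dual currents, it is not in $\cvn$. So $T$ is arational, and
$q(T)=q$.

\medskip\noindent
{\bf Step 4: The metrics.} Each $T^r$ is dual to the currents of Step~2.
By Remark~\ref{rem:facts}~(3) it lies in $\Sigma(T)$, so $p(T)\geq p$.

Let $X\in\Sigma(T)$, with the notation of Step~1. We apply
Lemma~\ref{lem:affine}, with the constant $K'$, to $X_n^+$ and
$Y=(T^r)_n^+$, where $r\equiv n\pmod p$. Put
$U(g)=\sigma\inv\tau^{-\kappa(g)}g$. If $k_n\geq\kappa(g)$, then
\begin{equation}
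\label{eq:G}
\ell_n(g)=(k_n-\kappa(g))\,\ell_S(g)\,\alpha_n+\ell_{n+1}(U(g))
\ \geq\ \ell_{n+1}(\sigma\inv g).
\end{equation}
For $k_0$ large, we can apply this up to $m$ times to the words of length
at most $2$, and once to $\sigma^{-p}\gamma$. For $0\leq i\leq m$ we obtain
\[
x_{n+i}=O(x_n),\qquad\ell_{n+i}(\sigma^{-i}\gamma)\leq\alpha_n,\qquad
w_n\leq2\,\ell_n(\sigma^{-p}\gamma).
\]
The last inequality gives $w_n=O(x_n)$, and $w_n\leq2\alpha_{n-p}$ if
$n\geq p$. Together with \eqref{eq:fill}, it follows in turn that
\begin{align*}
\alpha_{n+i}&=O(x_n/k_n)\qquad(0\leq i<m),\\
w_{n+i}&=O(x_n/k_n)\qquad(p\leq i<m),\\
x_{n+m}&=O(\alpha_n+\cdots+\alpha_{n+m-1})=O(x_n/k_n).
\end{align*}
Now iterate the equality in \eqref{eq:G} $m$ times. If
$k_n\geq\kappa(U^ig)$ for all $i<m$, we get
\[
\ell_n(g)=\sum_{i=0}^{p-1}w_{n+i}\,\ell_S(U^ig)+O_g(x_n/k_n).
\]
We use this for the elements $g=\Psi_n\inv h$ with $|h|\leq n$. The ratio
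$x_n/\|X\|$ is bounded in terms of $\Psi_n$. So for $k_n$ large,
$\ell_X(h)$ is within $\|X\|/n$ of a linear combination of
$w_n,\ldots,w_{n+p-1}$ whose coefficients do not depend on $X$. As in
Step~2, the cone $\Sigma(T)$ has dimension at most $p$. Hence $p(T)=p$.
\end{proof}

\begin{rem}
\label{rem:nongeom}
If $q=1<p$, the tree $X=T^0$ is not geometric in the sense of \cite{lp}.
To see this, let $n\equiv-1\pmod p$. Form a tree $X'$ by gluing the minimal
subtrees in $X_n^+$ of the vertex groups of $S$, along the axes of the edge
groups. It maps onto $X_n^+$ by a morphism. The fundamental domains in the
proof of Lemma~\ref{lem:affine} lift to $X'$. So $X'\tau^{-k_n}\Psi_n\inv$
and $X$ give the same length to all words of length at most $n$. If $X$
were geometric, this would force $X'=X_n^+$ for large $n$ \cite{lp}.

In $X'$ the axis of $g$ meets the gluing lines in the order prescribed by
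$S$, so applying $\tau$ changes the length of $g$ by at most
$\ell_S(g)\alpha_n$. Since $X$ is concentrated at $n+1$, \eqref{eq:E1}
shows that $X_n^+/w_{n+1}\to S\sigma\inv$. Since $p>1$, it also shows that
$\alpha_n/w_{n+1}\to0$. Thus $S\sigma\inv$ would be invariant under $\tau$.
But its edge group is generated by $\sigma\gamma$, whose conjugacy class
has an infinite $\tau$-orbit because $q=1$.
\end{rem}

\section{Two families of examples}
\label{sec:examples}

It remains to find pairs $(\tau,\sigma)$ which satisfy (H1)--(H4). For (H4)
we use the following lemma.

\begin{lem}
\label{lem:sml}
Let $E/E_0$ be a finite extension of fields of characteristic $0$, and let
$z\in E\ssm\{0\}$ satisfy $E=E_0(z^k)$ for every $k\geq1$. Then no proper
$E_0$-subspace of $E$ contains $z^n$ for infinitely many $n\geq0$.
\end{lem}

\begin{proof}
Let $\lambda$ be an $E_0$-linear form such that the linear recurrent
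sequence $\lambda(z^n)$ has infinitely many zeros. By the
Skolem--Mahler--Lech theorem \cite{lech}, it vanishes on an infinite
arithmetic progression. The corresponding powers of $z$ span $E$, so
$\lambda=0$.
\end{proof}

We can now prove the second main result.

\begin{proof}[Proof of Theorem~\ref{thm:real}, cases (1) and (2)]
Let $a_1,\ldots,a_N$ be a basis, and define $a_n$ for all $n\in\Z$ by
\[
a_{n+N}=a_na_{n+1}.
\]
Any $N$ consecutive terms form a basis, and $\sigma:a_n\mapsto a_{n+1}$ is
an automorphism. We assume first that $p\leq q$, so that $p\leq N-1$. The
twist will be of type I, with twistor $\gamma$ conjugate to $a_p$.

\smallskip\noindent
\emph{Condition} (H1). Put $L=p+q-1$. We need $a_1,\ldots,a_L$ to be
elliptic in $S$, and both $a_0=a_Na_1\inv$ and $a_{L+1}$ to be hyperbolic.

In case (2), take $\gamma=a_p$, $A=\langle a_1,\ldots,a_p\rangle$ and
$B=\langle a_{p+1},\ldots,a_N\rangle$. Each $a_i$ and each $a_ia_{i+1}$
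with $i<N$ lies in $A$ or in $\langle\gamma\rangle*B$, and so does $a_N$.
The elements $a_0$ and $a_{2N}=a_Na_1a_2$ are hyperbolic, since
$2\leq p\leq N-1$.

In case (1) we have $L\leq2N-2$. Define a basis $y_1,\ldots,y_N$ by
$y_i=a_i$, with the following exception:
\[
\begin{array}{ll}
y_{L+1}=a_Na_{L+1}&\text{if }L\leq N-2,\\
y_N=a_Na_1&\text{if }L=N-1,\\
y_{j+2}=a_Na_{j+2}a_N\inv&\text{if }L=N+j\text{ with }0\leq j\leq N-3.
\end{array}
\]
For $L=2N-2$ there is no exception. Put
$A=\langle y_1,\ldots,y_{N-1}\rangle$ and $B=\langle y_N\rangle$. Each of
$a_1,\ldots,a_L$ is conjugate into $A$ or $B$, and $a_p$ is conjugate into
$A$. The element $a_0$ equals $y_Ny_1\inv$ or $y_Ny_1^{-2}$. In the four
cases, $a_{L+1}$ equals respectively
\[
y_N\inv y_{L+1},\qquad y_Ny_1\inv,\qquad y_{j+1}y_N\inv y_{j+2}y_N,\qquad
y_{N-1}y_N .
\]
So the cyclic words $a_0$ and $a_{L+1}$ both contain a letter of $B$ and a
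non-trivial $A$-syllable. Choose one such syllable in each. The subgroup
$A$ contains infinitely many conjugates of $\langle a_p\rangle$, and these
intersect trivially in pairs. So we can choose a conjugate $\gamma\in A$ of
$a_p$ such that $\langle\gamma\rangle$ contains neither syllable. The
element $\gamma$ is primitive in $A$, and the corresponding twist satisfies
(H1).

\smallskip

If we replace $\sigma$ by $\sigma\inv$, then (H1) holds with $p$ and $q$
exchanged. We check the other conditions for both $\sigma$ and
$\sigma\inv$, which removes the assumption $p\leq q$.

\smallskip\noindent
\emph{Condition} (H2). For $\sigma$, use a rose which has
$a_{p-1},\ldots,a_0$ among its petals. For $\sigma\inv$ the relevant
elements are $a_{p+1},\ldots,a_{p+q}$, where $q\leq2N-2$. Use the graph
with a central vertex and $N$ stems, which end in the loops
$a_{p+1},\ldots,a_{p+N}$. For $j\leq N$, let $Z_j$ correspond to the $j$-th
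loop. For $j=N+i$, let it correspond to the stem number $i+1$. This stem is
crossed by $a_{p+j}=a_{p+i}a_{p+i+1}$ and by none of the earlier elements.

\smallskip\noindent
\emph{Condition} (H4). The polynomial $x^N-x-1$ is irreducible \cite{sel}.
By the Perron--Frobenius theorem it has a root $\xi>1$ which is larger in
modulus than all the others. Hence $\Q(\xi^k)=\Q(\xi)$ for all $k\geq1$.
The rule $a_n\mapsto\xi^n$ identifies $H_1(\FN;\Q)$ with $\Q(\xi)$. The
twist acts trivially on homology, so $\delta_n$ has class $\xi^{p\pm n}$.
Now Lemma~\ref{lem:sml} gives (H4).

\smallskip\noindent
\emph{Condition} (H3). No power of $\sigma$ preserves a proper non-zero
subspace of $H_1(\FN;\Q)$, so $\sigma$ is iwip. If it had a periodic
conjugacy class, it would be induced by a homeomorphism of a surface with
one boundary component \cite{bh}. For a non-orientable surface, the
boundary would give a rational eigenvector. For an orientable one, $1/\xi$
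or $-1/\xi$ would be a root of $x^N-x-1$. Both are impossible for $N\geq3$.
So $\sigma$ is atoroidal, and has North-South dynamics on projectivized
trees \cite{ll} and on projectivized currents \cite{mart}. By
\cite[Theorem~1.3]{kl2}, anything dual to a fixed tree or a fixed current
is itself fixed.

The projective trees in which all the $\sigma^{-i}\gamma$, $i\geq1$, are
elliptic form a closed set, which $\sigma\inv$ maps into itself. If it were
not empty, it would contain a fixed tree. Then the class of $\gamma$ would
be periodic, which it is not. In the same way, if some current $\mu\neq0$
had $\pair S{\sigma^i\mu}=0$ for all $i\geq1$, then a fixed current would
be dual to $S$. So $S$ would be a fixed tree in which $\gamma$ is elliptic,
and we have just excluded this. By compactness, finitely many $i$ suffice
in both statements. The argument for $\sigma\inv$ is the same.

\smallskip

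Proposition~\ref{prop:machine} now gives the required trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}, case (3)]
Put $M=N-1$ and $d=p-M$. Then $0<d<M$, the integers $d$ and $M$ are
coprime, and $q=2M-d$. Consider the group with generators $t$ and
$a_{i,j}$, for $(i,j)\in\Z^2$, and relations
\[
a_{i,j+1}=a_{i,j}\,a_{i+1,j},\qquad a_{i+M,\,j-d}=t\,a_{i,j}\,t\inv .
\]
Call $di+Mj$ the \emph{height} of $a_{i,j}$. By the second relation, the
generators of a given height are the conjugates of one of them by the
powers of $t$. The first relation then amounts to one equation for each
$n$, between generators of heights $n$, $n+d$ and $n+M$. It can be solved
for the first or for the last of these. So the group is free of rank $N$,
with a basis formed by $t$ and by generators of any $M$ consecutive
heights. Let $\sigma$ fix $t$ and translate the indices by a vector of
height $1$.

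Put $y_i=a_{i,0}$. For $j\geq0$, the element $a_{i,j}$ is a positive word
in $y_i,\ldots,y_{i+j}$ in which $y_i$ and $y_{i+j}$ occur exactly once.
Since $y_{i+M}=ta_{i,d}t\inv$, the elements $t,y_0,\ldots,y_{M-1}$ generate
the group, and so form a basis. The element $\gamma=a_{0,d}$ has height
$Md$ and is primitive in $B=\langle y_0,\ldots,y_{M-1}\rangle$. Let $\tau$
be the twist of type II which sends $t$ to $t\gamma$. The vertex group $W$
of $S$ is free on $y_0,\ldots,y_M$, where $y_M=t\gamma t\inv$.

\smallskip\noindent
\emph{Condition} (H1). Represent each height by the generator $a_{i,j}$
with $0\leq i\leq M-1$. If $j\leq-1$, the height is at most $Md-p$. If
$i+j\geq M+1$, it is at least $Md+q$. For all heights strictly in between,
we therefore have $a_{i,j}\in W$. The two extreme heights are those of
\[
a_{M-1,-1}=y_{M-1}\cdot t\,a_{0,d-1}\inv\,t\inv,\qquad
a_{M-1,2}=y_{M-1}y_M\cdot t\,a_{0,d+1}\,t\inv .
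\]
Both elements have the form $w\,tw't\inv$, with
$w\in W\ssm\langle y_M\rangle$ and $w'\in W\ssm\langle\gamma\rangle$. So
they are hyperbolic in $S$.

\smallskip\noindent
\emph{Condition} (H2). After applying a power of $\sigma$, the relevant
heights are $M-1,\ldots,0,-1,\ldots,-d$, in this order. For each $i$ there
is exactly one generator $z_i=a_{i,j}$ whose height lies in $[0,M)$, and
$z_{i+M}=tz_it\inv$. Take the marked graph which consists of a circle,
representing $t$, with $M$ vertices, and of a loop $z_i$ at the $i$-th
vertex. If $a_{i,j}$ has height in $[-d,0)$, then $a_{i,j+1}=z_i$ and
$a_{i+1,j}=z_{i+1}$, so that $a_{i,j}=z_iz_{i+1}\inv$. This element crosses
only one arc of the circle, and distinct heights give distinct arcs. The
$M$ loops, followed by these $d$ arcs, define $Z_1,\ldots,Z_p$.

\smallskip\noindent
\emph{Condition} (H3). By (H1), the trees $S\sigma^{q-l}$ and the currents
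of $\sigma^l\gamma$, for $1\leq l\leq p+q$, satisfy the hypothesis of
Corollary~\ref{cor:triang}. As $p+q=3N-3$, this list cannot be extended. If
all these elements were elliptic in a tree $X$, we could add at the end of
the list the tree $X$ together with one of its hyperbolic elements. If a
current $\mu\neq0$ were dual to all these trees, we could add at the
beginning a tree in $\cvn$ together with $\mu$. After shifting by powers of
$\sigma$, this gives (H3) with $m=p+q$.

\smallskip\noindent
\emph{Condition} (H4). Let $\mathcal K$ be the kernel of the homomorphism
to $\Z$ which sends $t$ to $1$ and each $a_{i,j}$ to $0$. It is presented
by the $a_{i,j}$ and the first set of relations. So
\[
H_1(\mathcal K;\Q)=\Q[x^{\pm1},(1+x)\inv],\qquad
a_{i,j}\mapsto x^i(1+x)^j .
\]
Conjugation by $t$ acts as multiplication by $\theta=x^M(1+x)^{-d}$, and
$\sigma$ acts as multiplication by a monomial $z=x^i(1+x)^j$ of height $1$.
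The twist acts trivially. Indeed, $\mathcal K$ is generated by the elements
$t^kbt^{-k}$ with $b\in B$, and $\tau$ conjugates each of them by an
element of $\mathcal K$. Hence the conjugates of $\delta_n$ have the
classes $\theta^kz^nx_\gamma$, with $k\in\Z$ and $x_\gamma=(1+x)^d$.

Let $H$ be a subgroup of finite rank $r$ which contains conjugates of
non-trivial powers of infinitely many $\delta_n$. If $H\subset\mathcal K$,
a finite dimensional $\Q$-subspace of $\Q(x)$ contains infinitely many
monomials $x^i(1+x)^j$. This is impossible, since the orders at $0$ and at
$-1$ take only finitely many values on such a subspace.

So $H\not\subset\mathcal K$. By Nielsen moves, $H$ has a basis
$h_0,\ldots,h_{r-1}$ with $h_1,\ldots,h_{r-1}\in\mathcal K$. The group
$H\cap\mathcal K$ is generated by the conjugates of these $r-1$ elements by
the powers of $h_0$. Its classes therefore span a $\Q(\theta)$-subspace of
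$\Q(x)$ of dimension at most $r-1$, and this subspace contains
$z^nx_\gamma$ for infinitely many $n$.

The extension $\Q(x)/\Q(\theta)$ has degree $M$. For each $k\geq1$, the
field $\Q(\theta,z^k)$ contains $x^k$ and $(1+x)^k$. These two functions
generate $\Q(x)$, since together they separate generic points of $\C$. By
Lemma~\ref{lem:sml} we get $r-1\geq M$, that is, $r\geq N$.

\smallskip

Proposition~\ref{prop:machine} completes the proof.
\end{proof}

For a concrete example in $F_3=\langle a,b,c\rangle$, take
$\gamma=bab\inv$ and
\[
\sigma:\ \begin{array}[t]{rcl}a&\mapsto&b\\b&\mapsto&c\\c&\mapsto&ab
\end{array}
\qquad\qquad
\tau:\ \begin{array}[t]{rcl}a&\mapsto&a\\b&\mapsto&b\\
c&\mapsto&\gamma\inv c\,\gamma\,.\end{array}
\]
For rapidly growing exponents, the product
$\tau^{k_0}\sigma\tau^{k_1}\sigma\cdots$ defines an arational tree with one
metric and four ergodic dual currents. With $\sigma\inv$ in place of
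$\sigma$, it defines an arational tree with four ergodic metrics and one
dual current.

\smallskip

We expect that the gaps left by Theorem~\ref{thm:real} can be filled.

\begin{conj}
\label{conj}
For $N\geq3$, every pair $(p,q)$ with $1\leq p,q\leq2N-2$ and
$p+q\leq3N-3$ is realized by a free arational tree in $\partial\cvn$.
\end{conj}

In rank three, the three cases of Theorem~\ref{thm:real} already cover this
range. Together with Theorem~\ref{thm:sum} they give:

\begin{cor}
Let $1\leq p,q\leq4$. There is a free arational $F_3$-tree with exactly $p$
ergodic metrics and $q$ ergodic dual currents, up to scale, if and only if
$p+q\leq6$.
\end{cor}

\end{document}
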